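# Signatures in TQFT in higher genus and periods of Calabi–Yau varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the signature $\sigma_g(r/p)$ of $\mathrm{SU}(2)$-TQFT in genus $g\ge3$ as an intersection number on a family of singular Calabi–Yau varieties of dimension $3g-3$. Their periods form a vector-valued modular form of weight $2-2g$. In genus 2, the same construction gives the known Eichler integral. We deduce that, for every $g\ge 3$, the ratio $\sigma_g(r/p)/p^{2g-2}$ is unbounded along the convergents of almost every real number. This answers a question of Marché–Masbaum for all closed surfaces. We also prove that $\sigma_g$ is not a polynomial in generalized Dedekind sums.

## 1. Introduction

The vector spaces of $\mathrm{SU}(2)$-TQFT carry Hermitian forms whose signatures depend on a root of unity [BHMV]. In this paper, we construct the modular objects behind these signatures in every genus and use them to study their growth.

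We call a reduced fraction $x=r/p$ *odd* if $r$ and $p$ are odd. For odd $x\in(0,1)$, let $\sigma_g(x)$ be the signature for a closed surface of genus $g$ at the root $e^{\pi ix}$. Deroin–Marché [DM] encoded it in a Frobenius algebra, which Marché [Ma] related to two-bridge knots. Marché–Yoon [MY] studied it along sequences with a rational limit.

For irrational limits, the known results concern genus 2. Marché–Masbaum [MM] proved that $\sigma_2(r/p)/p^2$ converges along the convergents of almost every $\theta$. Up to a constant, the limit is the boundary value of the Eichler integral
$$E_{-2}^{\mathrm{odd}}(\tau)=\sum_{m,k\ge1\ \mathrm{odd}}m^{-3}e^{\pi imk\tau}.$$
Murakami [Mu] then wrote $\sigma_2=p^2S_2^{\mathrm{odd}}-2S_0^{\mathrm{odd}}$ in terms of generalized Dedekind sums and deduced a reciprocity law. Marché–Masbaum expressed the hope that modularity extends to higher genus, and their experiments led to the following question.

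**Question 1.1** ([MM, Question 5.1], for closed surfaces). Let $g\ge2$, and let $r_k/p_k$ be the convergents of $\theta\in(0,1)$. Does $\sigma_g(r_k/p_k)/p_k^{2g-2}$ converge for almost every $\theta$?

We show that the answer is negative for every $g\ge3$, even if one allows a correction by a power of $\log p_k$.

**Theorem 1.2.** *Let $g\ge3$. There are constants $c_g>0$ and $\alpha_g$ with $2g-2\le\alpha_g<3g-3$ such that the following hold along the odd convergents of almost every $\theta\in(0,1)$.*

1. *For infinitely many $k$, we have*
$$|\sigma_g(r_k/p_k)|\ge p_k^{2g-2}\exp\left(c_g\sqrt{\log p_k\,\log\log\log p_k}\right).$$
2. *We have* $\limsup_k\log|\sigma_g(r_k/p_k)|/\log p_k=\alpha_g$.

Note that the dimension of the TQFT space has order $p^{3g-3}$.

Murakami's formula is also special to genus 2. For a modular form $f$ of weight at least 2 on a congruence subgroup, let $S_f(x)$ be the generalized Dedekind sum of [Mu]. It is the constant term at $x$ of the Eichler integral of $f$.

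**Theorem 1.3.** *Let $g\ge3$. There are no such modular forms $f_1,\dots,f_m$ and polynomials $D\neq0$ and $Q$ for which*
$$D(r,p)\,\sigma_g(x)=Q(r,p,S_{f_1}(x),\dots,S_{f_m}(x))$$
*holds for all odd $x=r/p\in(0,1)$.*

Both theorems come from a geometric description of $\sigma_g$. Let $g_2,g_3$ be the Weierstrass invariants of $E_\tau=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, and put
$$K_\tau(X_1,X_2,X_3)=(X_1+X_2+X_3)(4X_1X_2X_3-g_3)-\left(X_1X_2+X_2X_3+X_3X_1+\frac{g_2}4\right)^2.$$
Take a connected trivalent graph without loops, with $2g-2$ vertices and $n=3g-3$ edges. Attach a variable to each edge, and let $X_v$ be the triple of variables at the vertex $v$. We consider the double cover of $(\mathbb P^1)^n$ and its volume form
$$Y_\tau:\ y^2=\prod_vK_\tau(X_v),\qquad \omega_\tau=\frac{dX_1\wedge\dots\wedge dX_n}{y}.\tag{1.1}$$
In Section 2, we attach to this family a relative cohomology group $H$ with an action $\rho$ of $\mathrm{SL}_2(\mathbb Z)$. We also define a relative cycle $T$, and classes $P_x\in H$ for $x\in\mathbb P^1(\mathbb Q)$ which satisfy $\rho(\gamma)P_x=P_{\gamma x}$.

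**Theorem 1.4.** *For every $g\ge2$ and every odd $x\in(0,1)$, we have*
$$\sigma_g(x)=2^g\langle P_x,T\rangle .$$
*For $g=2$, we have $\int_T\omega_\tau=\pm16\pi^{-2}E^{\mathrm{odd}}_{-2}(\tau)$.*

Thus $\int_T\omega_\tau$ is a genus $g$ version of the Eichler integral. We extend $\sigma_g$ to all odd fractions by Theorem 1.4, and by zero to the rest of $\mathbb P^1(\mathbb Q)$.

Let $\Omega(\tau)$ be the cohomology class of $\omega_\tau$ on the unramified part of $Y_\tau$. Let $V$ be the span of these classes, and let $\rho_V$ be the action of $\mathrm{SL}_2(\mathbb Z)$ on $V$.

**Theorem 1.5.** *Let $g\ge3$.*

1. *The map $\Omega\colon\mathbb H\to V$ is a nowhere vanishing holomorphic modular form of weight $2-2g$ for $\rho_V$, with polynomial growth at the cusp.*
2. *The space $V$ underlies a polarizable variation of Hodge structure of weight $n$, with $F^n_\tau=\mathbb C\,\Omega(\tau)$.*
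3. *On every subgroup of finite index, $\rho_V$ is irreducible and is not a symmetric power of the standard representation.*
4. *Every matrix coefficient of $\rho_V$ is a finite linear combination of functions $\gamma\mapsto\sigma_g(\beta\gamma x)$, where $\beta\in\mathrm{SL}_2(\mathbb Z)$ and $x\in\mathbb P^1(\mathbb Q)$.*

In particular, the exponent $2g-2$ observed in [MM] appears here as minus the weight of a volume form. We do not decide whether $\alpha_g=2g-2$, and we do not treat marked points.

Up to normalization, $K_\tau$ is the polynomial in Kontsevich's multiplication kernel [Ko]. Kontsevich–Odesskii [KO, Section 1.5] discuss the analogy between such kernels and the Verlinde algebra. A different construction of periods from trivalent graphs appears in [BGM]. The inequality $\alpha_g\ge2g-2$ is in the spirit of the bounds for Lyapunov exponents in [EKMZ] and [DD]. Our refinement of it is modelled on Makarov's law of the iterated logarithm [Mak] and its treatment by Brownian motion [Ly].

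Section 2 contains the construction, and Section 3 proves Theorem 1.4. In Section 4, we prove Theorem 1.5. In Section 5, we bound $\rho_V$ from below along continued fractions. Theorems 1.2 and 1.3 are proved in Section 6.

### Notations

- We write $\mathbf e(z)=e^{2\pi iz}$, $q=\mathbf e(\tau)$, $n=3g-3$ and $w=2g-2$.
- We write $\Gamma=\mathrm{SL}_2(\mathbb Z)$, $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
- For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we put $j(\gamma,\tau)=c\tau+d$ and $p(\gamma)=d$.
- We use the normalized theta function
$$\vartheta(z)=\frac{\sin\pi z}{\pi}\prod_{k\ge1}\frac{(1-q^k\mathbf e(z))(1-q^k\mathbf e(-z))}{(1-q^k)^2}.$$

## 2. Calabi–Yau varieties associated to trivalent graphs

We fix $g\ge2$ and a graph as in the introduction, with edges $e=1,\dots,n$.

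### 2.1. Uniformization by theta functions

To a vertex with edges $e_1,e_2,e_3$, we attach four linear forms on $\mathbb C^n$:
$$\ell_0=u_{e_1}+u_{e_2}+u_{e_3},\qquad \ell_i=\ell_0-2u_{e_i}\quad(i=1,2,3).$$
Let $\mathcal A$ be the list of all $8g-8$ forms. We have
$$\sum_{\ell\in\mathcal A}\ell(u)=4\sum_eu_e,\qquad\sum_{\ell\in\mathcal A}\ell(u)^2=8\sum_eu_e^2.\tag{2.1}$$

**Lemma 2.1.** *For a vertex with edges $1,2,3$, we have*
$$K_\tau(\wp(u_1),\wp(u_2),\wp(u_3))=\frac{\vartheta(\ell_0)\vartheta(\ell_1)\vartheta(\ell_2)\vartheta(\ell_3)}{\vartheta(u_1)^4\vartheta(u_2)^4\vartheta(u_3)^4}.$$

*Proof.* Both sides are elliptic functions of $u_1$ whose only pole is at $0$, with leading term $-(\wp(u_2)-\wp(u_3))^2u_1^{-4}$. The addition theorem for $\wp$ says that the left side vanishes at $u_1=\pm u_2\pm u_3$. The right side has the same zeros. ∎

Put $X_e=\wp(u_e)$. Since $\wp'(u)=-\vartheta(2u)/\vartheta(u)^4$, we obtain
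$$y^2=\frac{\prod_{\ell}\vartheta(\ell(u))}{\prod_e\vartheta(u_e)^8},\qquad\omega_\tau=\sqrt{\Phi}\,du_1\wedge\dots\wedge du_n,\qquad\Phi=\frac{\prod_e\vartheta(2u_e)^2}{\prod_{\ell}\vartheta(\ell(u))}.\tag{2.2}$$
The branch divisor of $Y_\tau$ has degree $(4,\dots,4)$, so $\omega_\tau$ has no zeros or poles on the smooth locus of $Y_\tau$. The pullback of this divisor to $E_\tau^n$ is $\sum_\ell\{\ell(u)=0\}$. For $g\ge3$, no two forms in $\mathcal A$ are proportional, so the branch divisor is reduced.

Let $U_\tau\subset Y_\tau$ be the complement of the ramification locus. Let $B_\tau\subset U_\tau$ be the divisor on which $2u_e=0$ in $E_\tau$ for some $e$. Let $\iota$ be the covering involution.

Write $u=a+b\tau$ with $a,b\in(\mathbb R/\mathbb Z)^n$. In these coordinates, the branch divisor and the image of $B_\tau$ do not depend on $\tau$. As $\mathbb H$ is contractible, the family of pairs $(U_\tau,B_\tau)$ is topologically trivial. We use this trivialization to identify the cohomology groups of its fibers, and we put
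$$H=H^n(U_\tau,B_\tau;\mathbb C)^{\iota=-1}.$$

### 2.2. Modular transformation

For $\gamma\in\Gamma$ and $j=j(\gamma,\tau)$, the map $(X,y)\mapsto(j^2X,j^{8g-8}y)$ is an isomorphism $Y_\tau\to Y_{\gamma\tau}$. It corresponds to $u\mapsto u/j$. Push-forward by these maps defines an action $\rho$ of $\Gamma$ on $H$ and on $H^n(U_\tau)$.

The pullback of $\omega_{\gamma\tau}$ is $j^{2n-(8g-8)}\omega_\tau$. Hence, in both groups,
$$[\omega_{\gamma\tau}]=j(\gamma,\tau)^{2-2g}\rho(\gamma)[\omega_\tau].\tag{2.3}$$
These de Rham classes are holomorphic in $\tau$.

Let $\delta=\wp(1/2)-\wp(\tau/2)$. In the coordinates $X/\delta$ and $y/\delta^{4g-4}$, our family descends to an algebraic family over $\Gamma(2)\backslash\mathbb H$. Its monodromy is the restriction of $\rho$.

### 2.3. Cycles

Consider the open polytope
$$\Delta=\{s\in\mathbb R^n\mid0<\ell(s)<1\text{ for all }\ell\in\mathcal A\}\subset(0,1/2)^n.$$
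For $x=r/p\in\mathbb P^1(\mathbb Q)$, the substitution $u=(p\tau-r)s$ embeds $\Delta$ in $(\mathbb P^1)^n$. The image avoids the branch divisor and the image of $B_\tau$, while its boundary lies in the branch divisor.

By (2.2), there is a unique lift $P_x^0\subset U_\tau$ on which the argument of $(p\tau-r)^{8g-8}y$ tends to $0$ as $s\to0$. It is an oriented submanifold, closed in $U_\tau$ and disjoint from $B_\tau$. So it has a Poincaré dual class in $H^n(U_\tau,B_\tau)$. We define
$$P_x=[P_x^0]-[\iota P_x^0]\in H.$$
This class does not depend on $\tau$. If $\gamma\binom rp=\binom{r'}{p'}$, then $(p\tau-r)/j(\gamma,\tau)=p'\gamma\tau-r'$. Therefore
$$\rho(\gamma)P_x=P_{\gamma x}.\tag{2.4}$$

Next, consider the cube given by $u_e=a_e+\tau/2$ with $0\le a_e\le1/2$. It avoids the branch divisor, and its boundary lies in the image of $B_\tau$. As $\operatorname{Im}\tau\to\infty$, the product formula gives, for $z=a+b\tau$,
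$$\vartheta(z)\sim\frac i{2\pi}\mathbf e(-z/2)\quad(0<b<1),\qquad\vartheta(z)\sim-\frac i{2\pi}q\,\mathbf e(-3z/2)\quad(1<b<2).\tag{2.5}$$
By Lemma 2.1, we have $K_\tau(X_v)\sim-(2\pi)^8q$ uniformly on the cube. Let $T^0$ be the lift, continuous in $\tau$, on which
$$y\sim(2\pi)^{8g-8}q^{g-1}.\tag{2.6}$$
We define $T=\frac12(T^0-\iota T^0)\in H_n(U_\tau,B_\tau;\mathbb Q)$. Its orientation is fixed in Section 3.2.

## 3. Signatures as intersection numbers

In this section, we fix an odd $x=r/p\in(0,1)$. We put $\varepsilon_k=\operatorname{sgn}\sin(\pi kx)$ and $\mu_k=\varepsilon_1\cdots\varepsilon_k$, with $\mu_0=1$.

### 3.1. A sum over lattice points

By [DM], as recalled in [MM, Section 2], $\sigma_g(x)$ is the genus $g$ partition function of a commutative Frobenius algebra. This algebra has an orthogonal basis $b_0=1,b_1,\dots,b_{p-2}$, with $\eta(b_j,b_j)=(-1)^j\varepsilon_{j+1}$. If $s=(j+k+l)/2$ is an integer and $j,k,l\le s\le p-2$, then
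$$\eta(b_jb_k,b_l)=(-1)^s\frac{\mu_{s+1}\mu_{s-j}\mu_{s-k}\mu_{s-l}}{\mu_j\mu_k\mu_l}.$$
Otherwise $\eta(b_jb_k,b_l)=0$.

**Lemma 3.1.** *We have*
$$\sigma_g(x)=2^g\sum_{\substack{m\in2p\Delta\\ m_1,\dots,m_n\text{ odd integers}}}\ \prod_e\varepsilon_{m_e}\prod_{\ell\in\mathcal A}\mu_{(\ell(m)-1)/2}.$$

*Proof.* The $b_j$ with $j$ even span a Frobenius subalgebra. Since $b_{p-2}^2=\pm1$, the elements $b_j$ and $b_{p-2}b_j$ with $j$ even form an orthogonal basis of the whole algebra. So the handle element $\sum b^2/\eta(b,b)$ is twice that of the subalgebra. This gives the factor $2^g$.

We compute the partition function of the subalgebra by contracting along our graph, with even colors $j_e=m_e-1$. Each denominator $\mu_{j_e}$ occurs twice. The signs $(-1)^s$ multiply to $(-1)^{\sum j_e}=1$. The remaining factors give the formula. ∎

In particular, we have
$$|\sigma_g(r/p)|\ll p^n,\qquad\sigma_g(1/p)\sim2^g\operatorname{vol}(\Delta)\,p^n.\tag{3.1}$$

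### 3.2. Proof of the intersection formula

The number $\langle P_x,T\rangle$ is the intersection number of $P_x^0$ with $T^0-\iota T^0$. It does not depend on $\tau$, so we take $\tau=x+it$ with $t$ large. Then $P_x^0$ is given by $u=ipts$ with $s\in\Delta$.

The projections of $P_x^0$ and $T^0$ meet exactly where all $m_e=2ps_e$ are odd integers. At such a point,
$$u_e=\frac{im_et}2=\frac{m_e\tau}2-\frac{m_ex}2.$$
The tangent spaces are $i\mathbb R^n$ and $\mathbb R^n$, so the intersection is transverse. Its contribution is the product of an orientation sign and a sign comparing the two sheets.

The function $a\mapsto\wp(a+\tau/2)$ is even and 1-periodic. Hence the orientation sign is
$$\pm\prod_e\operatorname{sgn}\sin(\pi m_ex)=\pm\prod_e\varepsilon_{m_e},\tag{3.2}$$
where $\pm$ does not depend on $m$ or $x$.

To compare the sheets, we follow the argument of $\vartheta(itb)/i$ for $0<b<p$, starting from $0$ at $b=0$. No factor of the product formula meets $(-\infty,0]$. For the factor $1-\mathbf e(kx)e^{2\pi t(b-k)}$, this holds because $\mathbf e(kx)\ne1$ if $k<p$, and $b<k$ if $k\ge p$. We may therefore add principal arguments.

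At $b=h+1/2$ with $h$ an integer, the argument tends to $\sum_{k=1}^h\operatorname{Arg}(-\mathbf e(kx))$ as $t\to\infty$. The principal square root of $-\mathbf e(kx)$ is $-i\,\mathbf e(kx/2)\,\varepsilon_k$. So the phase of $\sqrt{\vartheta(itb)/i}$ tends to
$$\chi(h)=(-i)^h\,\mathbf e\!\left(\frac{h(h+1)x}4\right)\mu_h.$$

On $P_x^0$, our normalization reads
$$y=\prod_\ell\sqrt{\vartheta(\ell(u))/i}\ \prod_e(\vartheta(u_e)/i)^{-4}.$$
Put $h_\ell=(\ell(m)-1)/2$ and $h_e=(m_e-1)/2$. By (2.1), we have
$$\sum_\ell h_\ell=2\sum_em_e-(4g-4),\qquad\sum_\ell\frac{h_\ell(h_\ell+1)}4-2\sum_eh_e(h_e+1)=g-1.$$
Thus the phase of $y$ on $P_x^0$ at our point tends to
$$\prod_\ell\chi(h_\ell)\prod_e\chi(h_e)^{-8}=(-1)^n\,\mathbf e((g-1)x)\prod_\ell\mu_{h_\ell}.$$
On $T^0$, it tends to $\mathbf e((g-1)x)$ by (2.6). The ratio of the two values of $y$ is $\pm1$, so it equals $(-1)^n\prod_\ell\mu_{h_\ell}$.

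By (3.2) and Lemma 3.1, we obtain $\sigma_g(x)=\pm2^g\langle P_x,T\rangle$, with a sign independent of $x$. We orient $T$ so that this sign is $+$. ∎

### 3.3. The case of genus 2

Let $g=2$ and $Z=\vartheta'/\vartheta$. By (2.2) and the classical Frobenius–Stickelberger identity, we have
$$\pm\sqrt\Phi=\frac{\vartheta(2u_1)\vartheta(2u_2)\vartheta(2u_3)}{\vartheta(\ell_0)\vartheta(\ell_1)\vartheta(\ell_2)\vartheta(\ell_3)}=Z(\ell_1)+Z(\ell_2)+Z(\ell_3)-Z(\ell_0).$$
We also have $Z(z+\tau)=Z(z)-2\pi i$ and
$$Z(a+\tau/2)=-\pi i+4\pi\sum_{m\ge1}\frac{q^{m/2}}{1-q^m}\sin2\pi ma.$$
On $T^0$, these give
$$\pm\sqrt\Phi=16\pi\sum_{m\ge1}\frac{q^{m/2}}{1-q^m}\prod_{e=1}^3\sin2\pi ma_e.$$
The integral of $\sin2\pi ma$ over $[0,1/2]$ is $1/\pi m$ for odd $m$ and $0$ for even $m$. Hence $\int_T\omega_\tau=\pm16\pi^{-2}E_{-2}^{\mathrm{odd}}(\tau)$. This completes the proof of Theorem 1.4. ∎

## 4. Periods and monodromy

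From now on, we assume $g\ge3$.

### 4.1. Preliminaries

We use the following results from Hodge theory.

**(H1)** [De1] The Hodge types in the cohomology of a $d$-dimensional variety lie in $[0,d]^2$. Let $U$ be smooth of dimension $n$, with a normal crossing compactification $\overline U$. Then $F^nH^n(U)$ is the space of $n$-forms with logarithmic poles on the boundary. The subspace $W_nH^n(U)$ is pure and is the image of $H^n(\overline U)$.

**(H2)** [Sch], [SZ], [Sa] The cohomology of a topologically locally trivial algebraic family of pairs over a smooth curve is an admissible, graded-polarizable variation of mixed Hodge structure. In particular, the monodromy at a puncture is quasi-unipotent. Let $N$ be the logarithm of a unipotent power of it. Then there is a limit mixed Hodge structure, filtered by $W$, on which $N$ has type $(-1,-1)$. On $\mathrm{Gr}^W_k$, the limit Hodge filtration has the same dimensions as in the fibers, and the limit weight filtration is the monodromy filtration of $N$ centered at $k$.

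**(H3)** [De2, 1.12–1.13] A polarizable variation of Hodge structure on a smooth algebraic curve has semisimple monodromy, and its isotypic components are complex subvariations. An irreducible local system carries at most one polarizable complex variation, up to a shift of the bigrading.

### 4.2. The volume form

**Lemma 4.1.** *The form $\omega_\tau$ is square integrable.*

*Proof.* We show that $|\Phi|$ is locally integrable on $E_\tau^n$. Near any point, it is comparable to $\prod|z_e|^2/\prod|\ell(z)|$. Here $z$ is the displacement from that point, and the products run over the forms $2u_e$ and $\ell$ which vanish there in $E_\tau$.

Let $\Pi$ be an intersection of these hyperplanes, of codimension $k\ge1$. Suppose that $A$ of these forms $\ell$ and $A'$ of these forms $2u_e$ vanish on $\Pi$. Blowing up all such intersections, in order of increasing dimension, gives normal crossings. Along the divisor of $\Pi$, the density has exponent $2(k-1)+2A'-A$. So it suffices to prove $A-2A'<2k$.

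Call a vertex active if at least one of its forms is counted in $A$. We have $\ell_0-\ell_1=\ell_2+\ell_3=2u_{e_1}$, and similarly for the other two edges. Hence, if $h$ forms at a vertex are counted in $A$, then at least $h-1$ edges at that vertex are counted in $A'$. Therefore $A-2A'$ is at most the number of active vertices.

Choose one counted form $\ell_v$ at each active vertex. Consider a relation $\sum c_v\ell_v=0$, and put $c_v=0$ at the other vertices. Each edge $vv'$ gives $c_v=\pm c_{v'}$.

If some vertex is not active, then the chosen forms are independent because the graph is connected. In this case $A-2A'\le k$. If all vertices are active, there is at most one relation, so $k\ge2g-3$. Then $A-2A'\le2g-2<2k$, since $g\ge3$. ∎

**Lemma 4.2.** *The Hodge types of $H$ lie in $[0,n]^2$, and $\dim F^nH=\dim F^n\mathrm{Gr}^W_nH=1$. The image of $F^nH$ in $H^n(U_\tau)$ is spanned by $\Omega(\tau)$, which is nonzero.*

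*Proof.* Since $\dim B_\tau=n-1$, the exact sequence of the pair and (H1) give the bound on the types. They also identify $F^nH$ with the space of anti-invariant logarithmic $n$-forms on $U_\tau$.

Such a form is $h\omega_\tau$, where $h$ is a rational function on $(\mathbb P^1)^n$ with poles only on the branch divisor. This divisor is reduced. So at a general ramification point, $Y_\tau$ is smooth, $\omega_\tau$ is nonzero, and $h$ has even order. This order is at least $-1$, hence nonnegative. Thus $h$ is constant.

Conversely, by Lemma 4.1, $\omega_\tau$ extends holomorphically to any smooth compactification. So its class is a nonzero element of $F^n\cap W_n$. ∎

**Lemma 4.3.** *As $t=\operatorname{Im}\tau\to\infty$ with $|\operatorname{Re}\tau|\le1/2$, we have $1\ll\|\Omega(\tau)\|\ll t^n$.*

*Proof.* The variety $U_\tau$ is the quotient by $\{\pm1\}^n$ of its pullback to $E_\tau^n$. So the coordinates of $\Omega(\tau)$ are combinations of integrals of $\sqrt\Phi\bigwedge(da_e+\tau\,db_e)$ over compact cycles in this pullback. We keep these cycles fixed in the coordinates $(a,b)$. For the upper bound, it suffices to show that $\Phi$ is bounded on them.

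Put $h(b)=\{b\}(1-\{b\})$. The function $|\vartheta(a+b\tau)|e^{-\pi tb^2}$ is periodic in $(a,b)$. For $|b|\le1/2$, it is comparable to $|\sin\pi(a+b\tau)|e^{-\pi tb^2}$. So it is $O(e^{\pi th(b)})$ everywhere, and it is comparable to $e^{\pi th(b)}$ when $(a,b)$ stays away from $\mathbb Z^2$. By (2.1), on each of our cycles we have
$$|\Phi|\ll\exp\left(\pi t\Big(2\sum_eh(2b_e)-\sum_\ell h(\ell(b))\Big)\right).$$
The exponent is even and 1-periodic in each $b_e$, so we may assume $0\le b_e\le1/2$. We have $h(z)\ge z-z^2$ for all real $z$, with equality on $[0,1]$. By (2.1) again, the exponent is at most $0$.

For the lower bound, fix $b\in\Delta$ and let $a$ run over $(\mathbb R/\mathbb Z)^n$. By (2.1) and (2.5), $\Phi$ tends uniformly to $(2\pi i)^{2g-2}$ on this torus. So the torus lifts to the double cover, and its period tends to $\pm(2\pi i)^{g-1}$. ∎

Together with (2.3), these lemmas prove Theorem 1.5 (1).

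### 4.3. Monodromy at the cusp

Fix an even integer $\nu>0$ such that $\rho(L^\nu)$ is unipotent on $H$, and put $N=\log\rho(L^\nu)$. For integers $a\ge1$, (2.4) and Theorem 1.4 give
$$2^g\langle e^{aN}P_1,T\rangle=\sigma_g\left(\frac1{\nu a+1}\right).$$
By (3.1), this polynomial in $a$ has degree $n$. Thus
$$\langle N^nP_1,T\rangle\ne0.\tag{4.1}$$

**Proposition 4.4.** *On $H$, the operator $N^n$ has rank one and $N^{n+1}=0$. The representation $V$ is a subquotient of $H$ on which $N^n\ne0$. Moreover, Theorem 1.5 (2) and (3) hold.*

*Proof.* By Lemma 4.2 and (H2), the limit mixed Hodge structure on $H$ at the cusp $0$ has types in $[0,n]^2$, and its $F^n$ is a line. Hence $N^{n+1}=0$, and $N^n$ kills every summand of Deligne's bigrading except that of type $(n,n)$. By (4.1), this summand is nonzero. So it equals $F^n$, and $N^n$ has rank one.

Since $F^n\mathrm{Gr}_n^WH\ne0$, the type $(n,n)$ occurs in the limit structure of $\mathrm{Gr}_n^WH$. By the definition of the monodromy filtration, $N^n\ne0$ on $\mathrm{Gr}_n^WH$.

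Let $\Gamma'\subset\Gamma(2)$ have finite index. By (H3), $\mathrm{Gr}_n^WH$ is a direct sum of irreducible representations of $\Gamma'$. As $N^n$ has rank one, it is nonzero on exactly one summand $V'$. This summand is an isotypic component, and it is generated by the rational line $\operatorname{Im}N^n$. So it is a rational subvariation.

Since $N^n\neq0$ on $V'$, the type $(n,n)$ occurs in its limit structure. Hence $V'$ contains the line $F_\tau^n$ for every $\tau$. By irreducibility, it is spanned by these lines. By Lemma 4.2, the map $\mathrm{Gr}_n^WH\to W_nH^n(U_\tau)$ sends $V'$ isomorphically onto $V$.

It remains to exclude symmetric powers. Suppose that $V\cong\operatorname{Sym}^k\mathbb C^2$ as a representation of $\Gamma'$. The order of nilpotency of $N$ gives $k=n$. By the uniqueness in (H3), we have
$$\Omega(\tau)=\varphi(\tau)\binom\tau1^{\otimes n}$$
with $\varphi$ holomorphic and nowhere zero. By (2.3), $\varphi$ has weight $n-w=g-1$ for $\Gamma'$. By (2.3) and Lemma 4.3, every translate $\varphi|_{g-1}\gamma$ with $\gamma\in\Gamma$ is bounded above and below in absolute value by powers of $\operatorname{Im}\tau$ near $i\infty$. Thus $\varphi$ is holomorphic and nonzero at every cusp as well. This contradicts the valence formula, since the weight is positive. ∎

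### 4.4. Matrix coefficients

Since $N^n$ has rank one, it vanishes on all composition factors of $H$ other than $V$. We may therefore define
$$\kappa(\gamma)=\frac1{n!}\operatorname{tr}_H(N^n\rho(\gamma))=\frac1{n!}\operatorname{tr}_V(N^n\rho_V(\gamma))\in\mathbb Q.$$
The rank one property also gives $N^n\rho(\gamma)N^n=n!\,\kappa(\gamma)N^n$. Hence the coefficient of $a^nb^n$ in $\langle e^{aN}\rho(\gamma)e^{bN}P_1,T\rangle$ is
$$\frac{\langle N^nP_1,T\rangle}{n!}\,\kappa(\gamma).\tag{4.2}$$

Put $s(\gamma)=\sigma_g(\gamma0)$. Let $\mathcal S$ be the span of the functions $\gamma\mapsto s(\beta\gamma\beta')$ with $\beta,\beta'\in\Gamma$. It is finite-dimensional, since $s$ is a matrix coefficient of the tensor product of $\rho$ with the permutation representation on $\mathbb P^1(\mathbb F_2)$.

*Proof of Theorem 1.5 (4).* Let $\Gamma_{\mathrm{odd}}$ be the subgroup of index 3 which preserves the odd fractions, and let $\mathbf 1$ be its characteristic function. We have
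$$s(L^{\nu a}\gamma L^{\nu b}R)=2^g\,\mathbf 1(\gamma)\langle e^{aN}\rho(\gamma)e^{bN}P_1,T\rangle.$$
By (4.1) and (4.2), $\mathbf 1\kappa$ lies in $\mathcal S$. We translate it on both sides by $\Gamma(2)$. Since $V$ is irreducible under $\Gamma(2)$, Burnside's theorem shows that $\mathbf 1\phi\in\mathcal S$ for every matrix coefficient $\phi$ of $V$. By left translation, the same holds for the characteristic function of each left coset of $\Gamma_{\mathrm{odd}}$. Summing over the cosets gives $\phi\in\mathcal S$. ∎

## 5. Growth along continued fractions

For an irrational number $\theta=[0;a_1,a_2,\dots]$ and even $k$, we put
$$\gamma_k=\gamma_k(\theta)=L^{a_1}R^{a_2}\cdots L^{a_{k-1}}R^{a_k}=\begin{pmatrix}r_{k-1}&r_k\\p_{k-1}&p_k\end{pmatrix}.$$

**Proposition 5.1.** *There is a constant $c>0$ such that, for almost every $\theta$,*
$$\|\rho_V(\gamma_k)\|\ge p_k^w\exp\left(c\sqrt{\log p_k\,\log\log\log p_k}\right)$$
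*holds for infinitely many even $k$.*

Let $\mathcal F$ be the space of functions $\lambda\circ\Omega$ with $\lambda\in V^*$. Under the slash action of weight $-w$, it is an irreducible representation of $\Gamma$. Since $N^n\ne0$ on $V$, its dimension is at least $n+1>w+1$. The polynomials of degree at most $w$ are stable under the same action. So $\mathcal F$ contains no nonzero polynomial of degree at most $w$.

Fix $f\in\mathcal F$ with $f(i)\ne0$. Let $Z_t$ be hyperbolic Brownian motion on $\mathbb H$ starting at $i$. We recall that $\log\operatorname{Im}Z_t\sim-t/2$, and that $Z_t$ converges to a real number with the standard Cauchy distribution.

**Lemma 5.2.** *There is a constant $c'>0$ such that, almost surely, $\log|f(Z_t)|\ge c'\sqrt{t\log\log t}$ for arbitrarily large $t$.*

*Proof.* Almost surely, $Z_t$ avoids the zeros of $f$. So $M_t=\log|f(Z_t)|$ is a continuous local martingale, with quadratic variation
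$$\langle M\rangle_t=\int_0^t(\operatorname{Im}Z_u)^2\left|\frac{f'}f(Z_u)\right|^2du.$$
We claim that this grows at least linearly.

For a nonconstant holomorphic function $h$, let $I(h,\tau)>0$ be the expectation of $\min(1,\langle M\rangle_1)$ when $f$ is replaced by $h$ and the motion starts at $\tau$. We have $I(h,\gamma\tau)=I(h\circ\gamma,\tau)$. By Fatou's lemma, $I$ is lower semicontinuous for locally uniform convergence.

Up to a scalar, each $f\circ\gamma$ with $\gamma\in\Gamma$ belongs to the compact family
$$(c\tau+d)^{-w}f_1(\tau),\qquad c,d\in\mathbb R,\quad c^2+d^2=1,\quad f_1\in\mathcal F,\quad\|f_1\|=1.$$
No member of this family is constant, because $\mathcal F$ contains no nonzero polynomial of degree at most $w$. Fix a closed disc $\mathcal D\subset\mathbb H$. It follows that $I(f,\tau)\ge c_1>0$ for all $\tau\in\Gamma\mathcal D$.

Brownian motion on the modular surface is ergodic. So the integers $m$ with $Z_m\in\Gamma\mathcal D$ almost surely have a fixed positive density. The bounded variable $\min(1,\langle M\rangle_{m+1}-\langle M\rangle_m)$ has conditional expectation $I(f,Z_m)$ given the past. By the strong law for bounded martingale differences, there is a constant $c_2>0$ such that almost surely $\langle M\rangle_t\ge c_2t$ for large $t$. This proves the claim.

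By the Dambis–Dubins–Schwarz theorem, $M_t-M_0$ is a real Brownian motion evaluated at the time $\langle M\rangle_t$. The lemma now follows from Khinchin's law of the iterated logarithm. ∎

*Proof of Proposition 5.1.* We write $d$ for the hyperbolic distance and $C$ for various constants.

The Euclidean algorithm writes $\pm\gamma\in\Gamma$ as a product of $O(\log2\|\gamma\|)$ powers $L^a$ and $R^a$, with $\prod(1+|a|)\ll\|\gamma\|^C$. Since $\rho_V(L)$ and $\rho_V(R)$ are quasi-unipotent, we obtain $\|\rho_V(\gamma)\|\ll\|\gamma\|^C$. Moving $\tau$ into the standard fundamental domain and using (2.3) and Lemma 4.3, we get
$$\|\Omega(\tau)\|\ll e^{Cd(\tau,i)}\qquad(\tau\in\mathbb H).\tag{5.1}$$

Let $\theta=\lim Z_t$. For each integer $m$, the variable $(\theta-\operatorname{Re}Z_m)/\operatorname{Im}Z_m$ is standard Cauchy. The maximal hyperbolic displacement during a unit of time has exponential tails. By the Borel–Cantelli lemma, almost surely
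$$d(Z_t,\theta+i\operatorname{Im}Z_t)=O(\log t).$$

We now work on the event $0<\theta<1$. Almost surely, $a_k\le k^2$ for large $k$. For large $t$, let $k$ be the largest even integer with $p_k^2\operatorname{Im}Z_t\le1$. Then $k=O(t)$, and so
$$t^{-C}\le p_k^2\operatorname{Im}Z_t\le1,\qquad\log p_k\sim t/4.$$
The point $\gamma_ki$ is at bounded distance from $\theta+ip_k^{-2}$. Hence $\tau=\gamma_k^{-1}Z_t$ satisfies
$$d(\tau,i)=O(\log t),\qquad|j(\gamma_k,\tau)|^2=\frac{\operatorname{Im}\tau}{\operatorname{Im}Z_t}\ge t^{-C}p_k^2.$$
By (2.3) and (5.1), we obtain
$$|f(Z_t)|\le t^Cp_k^{-w}\|\rho_V(\gamma_k)\|.$$
Lemma 5.2 now gives the claim almost surely. The distribution of $\theta$ is equivalent to Lebesgue measure, so the proposition follows. ∎

## 6. Proof of main theorems

### 6.1. From matrices to signatures

Let $\Sigma$ be the monoid generated by the matrices $L^aR^b$ with $a,b\ge1$. It generates $\Gamma$ as a group. An element $\gamma\in\Sigma$ is one of the $\gamma_k(\theta)$ exactly when $\theta$ lies in the interval $\gamma(0,1)$. For $\gamma,\gamma'\in\Sigma$, we have
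$$p(\gamma)p(\gamma')\le p(\gamma\gamma')\le2p(\gamma)p(\gamma').$$

The annihilator of $\mathcal S$ in $\mathbb C[\Gamma]$ is a two-sided ideal. Let $\mathcal R$ be the quotient algebra, which is finite-dimensional, and fix a submultiplicative norm $|\cdot|_{\mathcal R}$ on it.

The span of $\Sigma$ in $\mathcal R$ is a finite-dimensional subalgebra, so it contains the inverses of the elements of $\Sigma$. It is therefore all of $\mathcal R$. Choose $\beta_1,\dots,\beta_d\in\Sigma$ which span $\mathcal R$. For any fixed $\beta_0\in\Sigma$, the expression $\max_{1\le i,j\le d}|s(\beta_0\beta_iz\beta_j)|$ is a norm in $z\in\mathcal R$. Thus
$$|\gamma|_{\mathcal R}\asymp\max_{1\le i,j\le d}|s(\beta_0\beta_i\gamma\beta_j)|.\tag{6.1}$$
By Theorem 1.5 (4), Theorem 1.4 and (3.1), we obtain
$$\|\rho_V(\gamma)\|\ll|\gamma|_{\mathcal R}\ll\min\left(\|\rho(\gamma)\|,\,p(\gamma)^n\right)\qquad(\gamma\in\Sigma).\tag{6.2}$$

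**Lemma 6.1.** *Let $\psi$ be a positive nondecreasing function with $\psi(2p)\ll\psi(p)$. Suppose that $s(\gamma_k)/\psi(p_k)$ is bounded for every $\theta$ in a set of positive measure. Then $|\gamma_k|_{\mathcal R}/\psi(p_k)$ is bounded for every $\theta$ in some set of positive measure.*

*Proof.* Choose a set $A$ of irrational numbers, of positive measure, on which the bound is uniform. The maps $\gamma\colon(0,1)\to\gamma(0,1)$ with $\gamma\in\Sigma$ have uniformly bounded distortion. By the Lebesgue density theorem, there are intervals $\beta_0(0,1)$ in which $A$ has relative measure arbitrarily close to $1$. So we can fix $\beta_0\in\Sigma$ such that
$$A'=\{\theta\in(0,1)\mid\beta_0\beta_i\theta\in A\text{ for }i=1,\dots,d\}$$
has positive measure.

Let $\theta$ be an irrational density point of $A'$. For large $k$, each interval $\gamma_k\beta_j(0,1)$ meets $A'$. Hence each interval $\beta_0\beta_i\gamma_k\beta_j(0,1)$ meets $A$. This gives $|s(\beta_0\beta_i\gamma_k\beta_j)|\ll\psi(p_k)$, and (6.1) gives the claim. ∎

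### 6.2. Proof of Theorem 1.2

Let $c$ be as in Proposition 5.1, and put $c_g=c/2$. Take
$$\psi(p)=p^w\exp\left(c_g\sqrt{\log p\,\log\log\log p}\right)$$
for $p\ge16$, and extend it by a constant. By Proposition 5.1 and (6.2), the sequence $|\gamma_k|_{\mathcal R}/\psi(p_k)$ is unbounded for almost every $\theta$. By Lemma 6.1, so is $\sigma_g(r_k/p_k)/\psi(p_k)$. Since $\sigma_g$ was extended by zero, the large values occur at odd convergents. This proves (1).

We turn to (2). We apply Kingman's subadditive ergodic theorem to the square of the Gauss map; the required integrability follows from (6.2). Together with Lévy's theorem on the growth of $p_k$, it gives a constant $\alpha_g$ such that
$$\frac{\log|\gamma_k|_{\mathcal R}}{\log p_k}\longrightarrow\alpha_g\qquad\text{for almost every }\theta.$$
By Proposition 5.1, we have $\alpha_g\ge w$.

Every convergent is $\gamma_k0$ or $\gamma_k\infty$ for some even $k$, and $\sigma_g$ is $O(|\gamma_k|_{\mathcal R})$ at both points. As $\log p_{k-1}\sim\log p_k$ almost everywhere, the upper limit in (2) is at most $\alpha_g$. Lemma 6.1, with $\psi(p)=p^\alpha$ and $0<\alpha<\alpha_g$, gives equality.

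It remains to show $\alpha_g<n$. Let $\delta\in\Sigma\smallsetminus\{1\}$, and let $b(\delta)\ge1$ be its upper right entry. Put $\gamma=(L^{\nu a}\delta)^m\in\Sigma$. For fixed $m\geq 1$ and $a\to\infty$, we have
$$p(\gamma)\sim(\nu a\,b(\delta))^m,\qquad a^{-nm}\rho(\gamma)\longrightarrow\left(\frac{N^n\rho(\delta)}{n!}\right)^m=\kappa(\delta)^{m-1}\frac{N^n\rho(\delta)}{n!}.\tag{6.3}$$
The same limit formula holds on $V$, where $N^n\ne0$. Using (6.2) and letting $m\to\infty$, we obtain
$$|\kappa(\delta)|\le(\nu\,b(\delta))^n.\tag{6.4}$$

Suppose that equality holds for all $\delta$. The Zariski closure of a subsemigroup of an algebraic group is a group. So $\kappa^2=(\nu b)^{2n}$ holds on the closure of $\Gamma$ in $\mathrm{GL}(V)\times\mathrm{SL}_2$. On the identity component, we get $\kappa=\pm(\nu b)^n$ with a constant sign. Then $V$ and $\operatorname{Sym}^n\mathbb C^2$ share a nonzero matrix coefficient on a subgroup of finite index. Both are irreducible there, so they are isomorphic. This contradicts Theorem 1.5 (3).

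Thus (6.4) is strict for some $\delta$. The function $J(\gamma)=|\gamma|_{\mathcal R}/p(\gamma)^n$ is submultiplicative on $\Sigma$, and it is bounded by a constant $C$. By (6.2) and (6.3), there is $\gamma_*\in\Sigma\smallsetminus\{1\}$ with $J(\gamma_*)<1/(2C)$.

By ergodicity, there is $\epsilon>0$ such that, for almost every $\theta$ and all large $k$, the word $\gamma_k$ in the generators of $\Sigma$ contains at least $\epsilon k$ disjoint copies of $\gamma_*$. Hence $J(\gamma_k)\le C2^{-\epsilon k}$. By Lévy's theorem, this gives $\alpha_g<n$. ∎

### 6.3. Proof of Theorem 1.3

Suppose that such an identity holds. Let $\Gamma'\subset\Gamma(2)$ be a principal congruence subgroup for which all the $f_i$ are modular.

Let $f$ be one of the $f_i$, with weight $k$ and constant term $a_0$. By [Mu, Theorem 1.4 and Section 3], for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma'$ we have
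$$(c+d)^{k-2}S_f(\gamma1)=S_f(1)+R_{f,\gamma}(1)-\frac{a_0^{(1)}c}{c+d}.$$
Here $a_0^{(1)}$ is the constant term of $f$ at the cusp $1$, and
$$R_{f,\gamma}=\mathcal E_f|_{2-k}\gamma-\mathcal E_f,\qquad\mathcal E_f(\tau)=\int_\tau^{i\infty}(f(z)-a_0)(\tau-z)^{k-2}dz.$$
The function $\mathcal E_f-a_0\tau^{k-1}/(k-1)$ is a multiple of a $(k-1)$-fold primitive of $f$. Hence
$$R_{f,\gamma}(X)=C_{f,\gamma}(X)+\frac{a_0}{k-1}\left(\frac{(aX+b)^{k-1}}{cX+d}-X^{k-1}\right),$$
where $C_{f,\gamma}$ is the Eichler cocycle, with values in polynomials of degree at most $k-2$. It follows that $(c+d)^{k-1}S_f(\gamma1)$ is a polynomial in the entries of $\gamma$ and the coefficients of $C_{f,\gamma}$.

Each such cocycle defines an extension of the trivial representation by a symmetric power. Let $A$ be the direct sum of these extensions and the standard representation. Let $\mathbf G$ be the Zariski closure of $\Gamma'$ in $\mathrm{GL}(H)\times\mathrm{GL}(A)$.

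For $\gamma\ne1$ in $\Sigma\cap\Gamma'$, the fraction $\gamma1$ is odd and lies in $(0,1)$. We multiply the assumed identity by a power of $c+d$. It then takes the form
$$D_1(\gamma)\,\langle\rho(\gamma)P_1,T\rangle=Q_1(\gamma),\tag{6.5}$$
where $D_1$ and $Q_1$ are polynomials in the matrix coefficients of $A$, and $D_1$ is a nonzero function on $\mathrm{SL}_2$.

The monoid $\Sigma\cap\Gamma'$ generates $\Gamma'$. Indeed, $\Sigma$ maps onto the finite group $\Gamma/\Gamma'$. By Schreier's lemma, $\Gamma'$ is generated by elements $\beta\beta'^{-1}$ with $\beta,\beta'\in\Sigma$ in the same coset. Such an element equals $(\beta\beta'')(\beta'\beta'')^{-1}$, where $\beta''\in\Sigma$ lies in the inverse coset. Therefore (6.5) holds on all of $\mathbf G$.

Let $\mathbf K$ be the kernel of the action of the identity component $\mathbf G^0$ on $A$. By (6.5), the function $\langle\rho(\gamma)P_1,T\rangle$ on $\mathbf G^0$ factors through $\mathbf G^0/\mathbf K$. The group $\mathbf G^0$ contains a subgroup $\Gamma''$ of finite index in $\Gamma$, and hence a power of $L^\nu$. By (4.1) and (4.2), $\kappa$ also factors through $\mathbf G^0/\mathbf K$.

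Since $V$ is irreducible under $\Gamma''$, the two-sided translates of $\kappa$ span the matrix coefficients of $V$. Thus $\mathbf K$ acts trivially on $V$.

By the construction of $A$, the group $\mathbf G^0/\mathbf K$ is an extension of $\mathrm{SL}_2$ by a unipotent group. Its irreducible representations are the symmetric powers of the standard representation. This contradicts Theorem 1.5 (3). ∎
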